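\documentclass[11pt, letterpaper, final]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[mathscr]{eucal}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathfrak E}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\e}{\mathfrak e}
\newcommand{\CC}{\mathscr C}
\newcommand{\KC}{\mathscr K}
\newcommand{\NC}{\mathscr N}
\newcommand{\X}{\mathsf X}
\newcommand{\U}{\mathsf U}
\newcommand{\multialg}[1]{\mathcal M(#1)}
\newcommand{\corona}[1]{\mathcal Q(#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
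\numberwithin{equation}{section}

\begin{document}
\title{A note on non-full absorbing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclearly absorbing extensions are characterised in terms of pure largeness by a theorem of Elliott and Kucerovsky, corrected by Gabe in the non-unital case. Gabe and Ruiz asked for which closed operator convex cones the analogous characterisation holds, and proved it for cones coming from actions of finite spaces. We give a complete answer: it holds if and only if the cone is residually nuclear. In particular, the ideal-related absorption theorem is true over arbitrary topological spaces. We also determine when absorption of the zero extension is automatic, and draw some consequences for classification.
\end{abstract}

\maketitle

\section{Introduction and the purely large problem}

A point-norm closed convex cone $\CC$ of completely positive (c.p.) maps $\A\to\B$ is called a \emph{closed operator convex cone}, or an \emph{operator cone} for short, if it contains $\sum_{i,j=1}^n b_i^\ast\phi(a_i^\ast(-)a_j)b_j$ whenever $\phi\in\CC$, $a_i\in\A$ and $b_i\in\B$. It is \emph{countably generated} if it is the smallest operator cone containing some countable set, which is automatic when $\A$ and $\B$ are separable. The basic example is the cone of \emph{nuclear} maps, i.e.~point-norm limits of maps which factor through matrix algebras by c.p.~maps.

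Suppose that $\B$ is stable. A $\ast$-homomorphism $\sigma\colon\A\to\multialg\B$ is \emph{weakly in $\CC$} if $b^\ast\sigma(-)b\in\CC$ for all $b\in\B$. The split extension $\e_\sigma$ which it defines is then called a \emph{trivial $\CC$-extension}. An extension $\e\colon 0\to\B\to\E\xrightarrow{p}\A\to0$ \emph{absorbs} $\e_\sigma$ if the Cuntz sum $\e\oplus\e_\sigma$ is strongly unitarily equivalent to $\e$. It is \emph{(unitally) $\CC$-absorbing} if it absorbs $\e_\sigma$ for every (unital) $\sigma$ weakly in $\CC$.

By an \emph{ideal map} we mean a map $\Psi$ from the lattice of closed, two-sided ideals of $\A$ to that of $\B$ which preserves all suprema, so in particular $\Psi(0)=0$. We write $\Psi(a)$ for $\Psi(\overline{\A a\A})$. An operator cone $\CC$ induces an ideal map $\Psi_\CC$, where $\Psi_\CC(\I)$ is the ideal generated by $\bigcup_{\phi\in\CC}\phi(\I)$.

\begin{definition}
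The extension $\e$ is \emph{$\Psi$-purely large} if for each $x\in\E$, with $\J=\Psi(p(x))$, there is a $\sigma$-unital, stable $C^\ast$-subalgebra of $\overline{x^\ast\J x}$ which is full in $\J$. It is \emph{$\CC$-purely large} if it is $\Psi_\CC$-purely large.
\end{definition}

For the cone of nuclear maps we have $\Psi_\CC(\I)=\B$ whenever $\I\neq0$, and this is the notion of Elliott and Kucerovsky \cite{EK}. They proved that it characterises unital nuclear absorption. Gabe \cite[Theorem 2.3 and Corollary 2.4]{Gabe-note} showed that in the non-unital case one must also require that the zero extension is absorbed. All of these extensions are full.

In order to treat extensions which are not full, Gabe and Ruiz \cite{GR} introduced $\CC$-pure largeness and posed the \emph{purely large problem}: for which operator cones does it characterise $\CC$-absorption? They obtained a positive answer for cones of residually $\X$-nuclear maps when $\X$ is a \emph{finite} space \cite[Section 6]{GR}. For infinite ideal lattices, the related results that we know of assume some form of $\mathcal O_\infty$-stability, see e.g.~\cite[Theorem 3.22]{Gabe-O2} and the recent classification of extensions by Ng and Wang \cite{NW}. We will solve the problem for all countably generated operator cones.

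\begin{definition}
For an ideal map $\Psi$, let $\NC(\Psi)$ be the operator cone of c.p.~maps $\phi\colon\A\to\B$ such that, for every ideal $\I$ in $\A$, we have $\phi(\I)\subset\Psi(\I)$ and the induced map $\A/\I\to\B/\Psi(\I)$ is nuclear. An operator cone $\CC$ is \emph{residually nuclear} if $\CC\subset\NC(\Psi_\CC)$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\A$ be separable, let $\B$ be $\sigma$-unital and stable, and let $\CC$ be a countably generated operator cone of maps $\A\to\B$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\CC$ is residually nuclear.
\item[$(ii)$] An extension of $\A$ by $\B$ is $\CC$-absorbing if and only if it is $\CC$-purely large and absorbs the zero extension.
\item[$(iii)$] Every $\CC$-purely large, trivial $\CC$-extension which absorbs the zero extension is $\CC$-absorbing.
\end{itemize}
If $\A$ is unital and $\Psi_\CC(\A)=\B$, then they are also equivalent to the following.
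\begin{itemize}
\item[$(iv)$] A unital extension of $\A$ by $\B$ is unitally $\CC$-absorbing if and only if it is $\CC$-purely large.
\end{itemize}
\end{theorem}

Nuclearity passes to quotients, so $(i)$ holds for \emph{every} operator cone if $\A$ or $\B$ is nuclear. It also holds for every operator cone of nuclear maps if $\A$ is exact, since quotient maps out of exact $C^\ast$-algebras are locally split \cite[Chapter 9]{BO}. The version for actions of an arbitrary topological space is Corollary \ref{c:X}. For cones which fail $(i)$, the theorem says that pure largeness is not enough, and we do not propose another criterion for them.

As in \cite{EK}, the proof goes through excision of pure states. The difficulty in the non-full case is that an excising element $d$ only gives access to the ideal $\Psi(d)$, and this ideal shrinks as the excision gets more accurate. The new ingredient, Proposition \ref{p:local}, says that a residually nuclear map has matrix approximations fitted to these ideals, however small they are. Its proof is a Hahn--Banach argument, related to those of Kirchberg and R{\o}rdam \cite[Section 4]{KR-zero} and Gabe \cite[Section 2]{Gabe-lifting}. In place of their tensor product arguments we use a reduction to factor representations.

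Throughout, $\e$ denotes an extension as above, $\lambda\colon\E\to\multialg\B$ the canonical map, $\tau\colon\A\to\corona\B$ the Busby map, and $\pi\colon\multialg\B\to\corona\B$ the quotient map. Forced unitisations are marked by $\dagger$, and $\chi$ is the character on $\A^\dagger$ or $\E^\dagger$ with kernel $\A$ or $\E$. Unless we say otherwise, $\A$ is separable and $\B$ is $\sigma$-unital and stable. We fix isometries $s_n\in\multialg\B$ with $\sum s_ns_n^\ast=1$ strictly, and note that $cs_n\to0$ for $c\in\B$.

The following special case can be stated without mentioning cones.

\begin{example}
Suppose that $\A$ or $\B$ is nuclear, and let $\sigma\colon\A\to\multialg\B$ be any $\ast$-homomorphism. Apply Theorem \ref{t:main} to the operator cone generated by the maps $b^\ast\sigma(-)b$. We find that an extension which absorbs the zero extension absorbs the infinite repeat of $\sigma$, provided that each $\overline{x^\ast\B x}$ contains a $\sigma$-unital, stable $C^\ast$-subalgebra generating the same ideal as $\sigma(p(x))\B$.
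\end{example}

\section{Extending the theorem}

We begin by expressing pure largeness in terms of Cuntz comparison $\precsim$ in $\E$; for full extensions compare \cite{BG}. The condition we will work with is
\begin{equation}\tag{P}\label{P}
b\precsim x\qquad\text{for all }x\in\E_+\text{ and }b\in\Psi(p(x))_+.
\end{equation}
For $b\in\B_+$ and $x\in\E_+$, the relation $b\precsim x$ says that $b$ is a limit of elements $y^\ast y$ with $y\in\overline{x\B}$. We use two standard facts from \cite[Section 2]{Rordam}. If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\precsim b$. If $a\precsim b$ and $\epsilon>0$, then $(a-\epsilon)_+=r^\ast(b-\eta)_+r$ for some $r$ and some $\eta>0$.

\begin{lemma}\label{l:orth}
Let $x\in\E_+$, $h\in\B_+$ and $N\in\mathbb N$, and let $\J$ be the ideal generated by $h$. Suppose that $h\precsim x'\otimes1_N$ for every positive lift $x'$ of $p(x)$. Given numbers $\delta_n>0$, there are pairwise orthogonal, positive $z_n\in\overline{x\J x}$ with $(h-\delta_n)_+\precsim z_n\otimes1_N$.
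\end{lemma}
\begin{proof}
Put $x_0=x$. Suppose that $x_{n-1}\in\overline{x\E x}$ is a positive lift of $p(x)$ orthogonal to $z_1,\dots,z_{n-1}$. Choose $v_1,\dots,v_N\in\J$ with $\|h-\sum v_i^\ast x_{n-1}v_i\|<\delta_n/2$, and let $k=\sum x_{n-1}^{1/2}v_iv_i^\ast x_{n-1}^{1/2}$. Then $(h-\delta_n/2)_+\precsim k\otimes1_N$, so we may take $z_n=(k-\eta)_+$ for a small $\eta>0$. Let $u=g(k)$, where $g(t)=\min(t/\eta,1)$. The element $x_n=(1-u)x_{n-1}(1-u)$ lifts $p(x)$, is orthogonal to $z_n$, and lies in $\overline{x_{n-1}\E x_{n-1}}$. So the construction continues.
\end{proof}

\begin{lemma}\label{l:P}
A $\Psi$-purely large extension satisfies \eqref{P}. The converse holds if each $\Psi(\I)$ contains a full element.
\end{lemma}
\begin{proof}
Let $x\in\E_+$ and $\J=\Psi(p(x))$. Suppose that $\D\subset\overline{x\J x}$ is stable and full in $\J$. Any $b\in\J_+$ is approximated by finite sums $\sum c_i^\ast d_ic_i$ with $d_i\in\D_+$ and $c_i\in\J$. If $t_i\in\multialg\D$ are isometries with orthogonal ranges, then such a sum equals $y^\ast y$ for $y=\sum t_id_i^{1/2}c_i\in\overline{x\B}$. Thus $b\precsim x$.

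Conversely, assume \eqref{P} and let $h\in\J_+$ be full. Let $(\delta_n)$ take each of the values $1,\frac12,\frac13,\dots$ infinitely often. Lemma \ref{l:orth}, applied with $N=1$ and the numbers $\delta_n/2$, gives elements $z_n$, and hence $y_n\in\overline{z_n\J}$ with $y_n^\ast y_n=(h-\delta_n)_+$. Note that $y_n^\ast y_m=0$ for $n\ne m$. The closed span $\D$ of the sets $y_n\B y_m^\ast$ lies in $\overline{x\J x}$ and is full in $\J$. It is isomorphic to the algebra of compact operators on the Hilbert module $\bigoplus_n\overline{(h-\delta_n)_+\B}$. This module is countably generated and isomorphic to its own infinite repeat, so $\D$ is $\sigma$-unital and stable. A general $x\in\E$ may be replaced by $x^\ast x$.
\end{proof}

If $\CC$ is generated by $\phi_1,\phi_2,\dots$, then $\Psi_\CC(\I)$ is generated by the separable set $\bigcup_n\phi_n(\I)$, and thus has a full element. So for countably generated cones, $\CC$-pure largeness is the same as \eqref{P}.

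The next three results need neither countability assumptions nor stability. The first uses an extreme point argument of the kind familiar from de Branges' proof of the Stone--Weierstrass theorem.

\begin{lemma}\label{l:factor}
Let $\KC$ be a convex cone of c.p.~maps $\A\to\B$ such that $b^\ast\psi(-)b\in\KC$ for all $\psi\in\KC$ and $b\in\B$. Let $\phi\colon\A\to\B$ be a c.p.~map. Suppose that, for every factor representation $\rho$ of $\B$, the map $\rho\circ\phi$ lies in the point-ultraweak closure of $\rho\circ\KC$. Then $\phi$ lies in the point-norm closure of $\KC$.
\end{lemma}
\begin{proof}
Suppose not. Then there are $a_1,\dots,a_m\in\A$ such that $(\phi(a_i))_i\in\B^m$ is not in the closure of $\{(\psi(a_i))_i:\psi\in\KC\}$. For $f=(f_i)\in(\B^\ast)^m$ write $\|f\|=\sum\|f_i\|$ and $\langle f,\psi\rangle=\operatorname{Re}\sum f_i(\psi(a_i))$. The set
\[
S=\{f:\|f\|\le1\text{ and }\langle f,\psi\rangle\ge0\text{ for all }\psi\in\KC\}
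\]
is convex and weak$^\ast$ compact. By the Hahn--Banach and Krein--Milman theorems, it has an extreme point $f$ with $\langle f,\phi\rangle<0$. Necessarily $\|f\|=1$.

Let $z\in\B^{\ast\ast}$ be a central projection, and put $zf=(f_i(z\,\cdot\,))_i$. By Kaplansky's density theorem, $z$ is the ultrastrong limit of positive contractions $b_\nu\in\B$. Hence $\langle zf,\psi\rangle=\lim\langle f,b_\nu\psi(-)b_\nu\rangle\ge0$ for $\psi\in\KC$. So $zf\in S$, and likewise $(1-z)f\in S$. Since $\|zf\|+\|(1-z)f\|=1$ and $f$ is extreme, $zf$ is either $0$ or $f$.

It follows that the smallest central projection $z_0$ with $z_0f=f$ is minimal in the centre of $\B^{\ast\ast}$. Thus $\rho(b)=z_0b$ is a factor representation, and each $f_i$ is a normal functional on $z_0\B^{\ast\ast}$ composed with $\rho$. The hypothesis now gives $\langle f,\phi\rangle\ge0$, a contradiction.
\end{proof}

A \emph{pure matrix state} on $\A$ is a map $\alpha\colon\A\to M_n$ of the form $\alpha(a)_{kl}=\langle\theta(a)\xi_l,\xi_k\rangle$, where $\theta$ is an irreducible representation and $\xi_1,\dots,\xi_n$ are orthonormal. For a column $b=(b_1,\dots,b_n)^t$ over $\B$ we write $b^\ast\alpha(a)b=\sum_{k,l}\alpha(a)_{kl}b_k^\ast b_l$.

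\begin{proposition}\label{p:local}
Let $\Psi$ be an ideal map. For each pure matrix state $\alpha$ on $\A$, let $\I_\alpha$ be any ideal with $\alpha(\I_\alpha)\ne0$. Then every $\phi\in\NC(\Psi)$ is a point-norm limit of finite sums of maps $b^\ast\alpha(-)b$, where $\alpha$ is a pure matrix state and $b$ is a column over $\Psi(\I_\alpha)$.
\end{proposition}
\begin{proof}
These finite sums form a cone $\KC$ as in Lemma \ref{l:factor}. Let $\rho$ be a factor representation of $\B$ with kernel $\J$. As $\Psi$ preserves suprema, there is a largest ideal $\I$ in $\A$ with $\Psi(\I)\subset\J$. The map $\A/\I\to\B/\J$ induced by $\phi$ is nuclear, so it is approximated by maps $\beta\circ\gamma$ with $\gamma\colon\A/\I\to M_n$ and $\beta\colon M_n\to\B/\J$ completely positive.

The positive functional $[a_{kl}]\mapsto\sum\gamma(a_{kl})_{kl}$ on $M_n(\A/\I)$ is a weak$^\ast$ limit of finite sums of positive multiples of pure states. Hence $\gamma$ is a point-norm limit of finite sums of maps $T^\ast\alpha(-)T$, with $\alpha$ a pure matrix state on $\A/\I$ and $T$ a scalar matrix. Taking the square root of the matrix $[\beta(e_{kl})]$ shows that $\beta$ is a finite sum of maps $[t_{kl}]\mapsto\sum t_{kl}c_k^\ast c_l$ with $c_k\in\B/\J$. Altogether, $\rho\circ\phi$ is a point-norm limit of finite sums of maps
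\[
\rho(b^\ast\alpha(-)b),\qquad\text{where }\alpha(\I)=0\text{ and $b$ is a column over }\B.
\]
For such an $\alpha$ we have $\I_\alpha\not\subset\I$, and therefore $\Psi(\I_\alpha)\not\subset\J$. Let $(e_\nu)$ be an approximate unit for $\Psi(\I_\alpha)$. Since $\rho(\B)''$ is a factor, $\rho(e_\nu)$ converges strongly to its unit. Replacing $b$ by the columns $(e_\nu b_k)_k$, we see that $\rho(b^\ast\alpha(-)b)$ is a point-ultraweak limit of maps in $\rho\circ\KC$. Now apply Lemma \ref{l:factor}.
\end{proof}

We say that $\e$ \emph{dominates} a c.p.~map $\phi\colon\A\to\B$ if, for every finite $F\subset\E$ and $\epsilon>0$, there is $w\in\B$ with $\|w^\ast xw-\phi(p(x))\|<\epsilon$ for all $x\in F$. By including $c^\ast c$ in $F$, we may then also make $\|cw\|$ as small as we like for finitely many given $c\in\B$.

\begin{theorem}\label{t:dom}
A unital extension which satisfies \eqref{P} dominates every $\phi\in\NC(\Psi)$.
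\end{theorem}
\begin{proof}
Fix $\epsilon>0$ and a finite, self-adjoint set $F\subset\E$ containing $1$.

\emph{Step 1: choosing the ideals.} Let $\alpha$ be a pure matrix state given by $\theta$ and $\xi_1,\dots,\xi_n$, and let $\omega$ be the pure state given by $\xi_1$. By Kadison's transitivity theorem there are $r_1,\dots,r_n\in\E$ with $\theta(p(r_k))\xi_1=\xi_k$. For $x\in F$ put
\[
Z_x=[\,r_k^\ast xr_l-\alpha(p(x))_{kl}1\,]_{k,l}\in M_n(\E).
\]
We let elements of $\E$ and $\A$ act diagonally on matrices. The entries of $p(Z_x)$ lie in $\ker\omega$. By excision of pure states \cite[Proposition 2.2]{AAP}, there is a positive contraction $d\in\A$ with $\omega(d)=1$ and $\|d\,p(Z_x)d\|<\epsilon$ for $x\in F$. Let $\I_\alpha$ be the ideal generated by $(d^2-\frac12)_+$. Then $\omega(\I_\alpha)\neq0$, so $\alpha(\I_\alpha)\neq0$.

\emph{Step 2: one summand.} Let $b_1,\dots,b_n\in\Psi(\I_\alpha)$, let $G\subset\B$ be finite, and let $\eta>0$. We claim that there is $y\in\B$ such that
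\begin{equation}\label{eq:y}
\|y^\ast yb_l-b_l\|<\eta,\qquad\|cy\|<\eta,\qquad\|y^\ast Z_xy\|\le4\epsilon
\end{equation}
for all $l$, all $c\in G$ and all $x\in F$.

Lift $d$ to a positive contraction $h\in\E$, let $(e_\nu)$ be an approximate unit for $\B$, and put $t_\nu=h(1-e_\nu)h$. Then $ct_\nu\to0$ for $c\in\B$, and
\[
\|t_\nu Z_xt_\nu\|\le\|(1-e_\nu)hZ_xh(1-e_\nu)\|\longrightarrow\|d\,p(Z_x)d\|<\epsilon.
\]
Fix $t=t_\nu$ with $\|ct\|<\eta/2$ for $c\in G$ and $\|tZ_xt\|<\epsilon$ for $x\in F$. The image $p((t-\frac12)_+)=(d^2-\frac12)_+$ generates $\I_\alpha$. So by \eqref{P}, any positive contraction in $\Psi(\I_\alpha)$ is approximated by $y^\ast y$ for contractions $y\in\overline{(t-\frac12)_+\B}$. Applying this to an approximate unit for $\Psi(\I_\alpha)$ gives such a $y$ satisfying the first inequality in \eqref{eq:y}. We have $y=ty'$, where $y'=g(t)y$ and $g(s)=1/\max(s,\frac12)$. Since $\|y'\|\le2$, the other two inequalities follow.

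For $v=\sum_kr_kyb_k\in\B$ and $x\in F$ we have
\begin{equation}\label{eq:v}
v^\ast xv=b^\ast(y^\ast Z_xy)b+\sum_{k,l}\alpha(p(x))_{kl}\,b_k^\ast y^\ast yb_l.
\end{equation}
By choosing $G$ and $\eta$ suitably, we can make the last sum arbitrarily close to $b^\ast\alpha(p(x))b$, and $\|cv\|$ arbitrarily small for finitely many given $c\in\B$.

\emph{Step 3: adding the summands.} By Proposition \ref{p:local} there are pure matrix states $\alpha_1,\dots,\alpha_m$ and columns $b^{(j)}$ over $\Psi(\I_{\alpha_j})$ with
\[
\Big\|\phi(p(x))-\sum_jb^{(j)\ast}\alpha_j(p(x))b^{(j)}\Big\|<\epsilon\qquad(x\in F).
\]
Taking $x=1$ gives $\|\sum_jb^{(j)\ast}b^{(j)}\|\le\|\phi\|+\epsilon$. Use Step 2 to choose $v_1,\dots,v_m$ successively, so that for $x\in F$ we have $\|v_i^\ast xv_j\|<\epsilon/m^2$ when $i<j$, and
\[
\|v_j^\ast xv_j-b^{(j)\ast}\alpha_j(p(x))b^{(j)}-b^{(j)\ast}T_{j,x}b^{(j)}\|<\epsilon/m.
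\]
Here $T_{j,x}$ is the matrix $y^\ast Z_xy$ from \eqref{eq:v}, and it has norm at most $4\epsilon$. Stacking the columns $b^{(j)}$ into one column shows that $\|\sum_jb^{(j)\ast}T_{j,x}b^{(j)}\|\le4\epsilon(\|\phi\|+\epsilon)$. So $w=\sum v_j$ satisfies
\[
\|w^\ast xw-\phi(p(x))\|\le3\epsilon+4\epsilon(\|\phi\|+\epsilon)\qquad(x\in F).\qedhere
\]
\end{proof}

We return to our standing assumptions. The passage from domination to absorption is the classical argument of Voiculescu, Arveson and Kasparov, cf.~\cite{Arveson,Kasparov,EK}. We include it for completeness.

\begin{proposition}\label{p:unital}
A unital extension which satisfies \eqref{P} absorbs $\e_\sigma$ for every unital $\ast$-homomorphism $\sigma$ weakly in $\NC(\Psi)$.
\end{proposition}
\begin{proof}
The infinite repeat $\sigma_\infty=\sum s_n\sigma(-)s_n^\ast$ is weakly in $\NC(\Psi)$. A quasicentral approximate unit yields positive $f_n\in\B$ such that $\sum f_n^2=1$ strictly and $\sigma_\infty(a)-\sum f_n\sigma_\infty(a)f_n\in\B$ for all $a\in\A$, see \cite{Arveson}. Let $h\in\B$ be strictly positive. Let $x_1=1,x_2,\dots$ be self-adjoint elements of $\E$ whose images span a dense subspace of $\A$. By Theorem \ref{t:dom} we may choose $w_n\in\B$ successively, so that for $i\le n$ and $m<n$ each of
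\[
w_n^\ast x_iw_n-f_n\sigma_\infty(p(x_i))f_n,\qquad w_m^\ast x_iw_n,\qquad hw_n
\]
has norm less than $4^{-n}$.

The case $i=1$ shows that the partial sums of $\sum w_n$ are bounded, and that $\sum w_nb$ converges for $b\in\B$. As $\sum hw_n$ converges too, $V=\sum w_n$ converges strictly. The difference $V^\ast\lambda(x_i)V-\sum f_n\sigma_\infty(p(x_i))f_n$ is the sum of a series in $\B$ whose $n$th term has norm at most $(2n-1)4^{-n}$ for $n\ge i$. Hence $V^\ast\lambda(x)V-\sigma_\infty(p(x))\in\B$ for all $x\in\E$, and $\|V^\ast V-1\|\le5/9$. Replacing $V$ by $V(V^\ast V)^{-1/2}$, we may assume that $V$ is an isometry. The map $\pi(V)^\ast\tau(-)\pi(V)=\pi\circ\sigma_\infty$ is multiplicative, so $\tau(a)\pi(V)=\pi(V\sigma_\infty(a))$ for all $a\in\A$.

The isometry $t=\sum s_{n+1}s_n^\ast$ commutes with $\sigma_\infty(\A)$, and $\sigma_\infty(a)s_1=s_1\sigma(a)$. Put $S_1=1-VV^\ast+VtV^\ast$ and $S_2=Vs_1$. These are isometries with $S_1S_1^\ast+S_2S_2^\ast=1$, and
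\[
\tau(a)=\pi(S_1)\tau(a)\pi(S_1)^\ast+\pi(S_2\sigma(a)S_2^\ast)\qquad(a\in\A).
\]
Thus $\e$ is a Cuntz sum of itself and $\e_\sigma$.
\end{proof}

For the necessity of pure largeness we use the following representations, which are essentially those constructed in \cite{GR}.

\begin{lemma}\label{l:model}
Let $\CC$ be a countably generated operator cone. There is a $\ast$-homomorphism $\sigma\colon\A\to\multialg\B$ weakly in $\CC$ such that
\begin{itemize}
\item[$(a)$] $\sigma(\A)$ commutes with isometries $t_n$ for which $\sum t_nt_n^\ast=1$ strictly,
\item[$(b)$] the maps $b^\ast\sigma(-)b$, for $b\in\B$, are point-norm dense in $\CC$,
\item[$(c)$] $\sigma$ is unitarily equivalent to $\sigma\oplus0$.
\end{itemize}
If $\Psi_\CC(\A)=\B$, then instead of $(c)$ we may arrange
\begin{itemize}
\item[$(c')$] $\overline{\sigma(\A)\B}=\B$.
\end{itemize}
In either case, every map dominated by $\e_\sigma$ belongs to $\CC$. Moreover, if $\e$ is $\e_\sigma$, or absorbs $\e_\sigma$, or is a Cuntz sum with $\e_\sigma$ as a summand, then $\e$ dominates every map in $\CC$ and is $\CC$-purely large.
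\end{lemma}
\begin{proof}
Let $\phi_1,\phi_2,\dots$ generate $\CC$. Let $H$ be the direct sum of countably infinitely many copies of each of the Stinespring modules $\A\otimes_{\phi_n}\B$. It is a countably generated Hilbert $\B$-module on which $\A$ acts non-degenerately, and it is isomorphic to its infinite repeat, compatibly with this action. The maps $\langle\xi,(-)\xi\rangle$ with $\xi\in H$ lie in $\CC$. Their closure is an operator cone containing each $\phi_n$, so it equals $\CC$. By Kasparov's stabilisation theorem $H\oplus\ell^2(\B)\cong\ell^2(\B)\cong\B$. Letting $\A$ act as zero on the second summand gives $(a)$, $(b)$ and $(c)$. If $\Psi_\CC(\A)=\B$, then $H$ is full, and $H\cong\ell^2(\B)\cong\B$ by \cite[Theorem 1.9]{MP}. This gives $(a)$, $(b)$ and $(c')$.

Testing domination on the image of the splitting of $\e_\sigma$, we see that a dominated map is a limit of maps $w^\ast\sigma(-)w\in\CC$.

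In each of the three cases for $\e$ there is an isometry $T\in\multialg\B$ with $T^\ast\lambda(x)T-\sigma(p(x))\in\B$ for all $x\in\E$. Hence $(Tt_nb)^\ast x(Tt_nb)\to b^\ast\sigma(p(x))b$ for $b\in\B$, and $\e$ dominates all of $\CC$ by $(b)$. Let $x\in\E_+$ and $a=p(x)$. By polarisation, $\Psi_\CC(a)$ is generated by the set $\{\phi(a):\phi\in\CC\}$. This set is closed under sums and under $b^\ast(-)b$, so it is dense in $\Psi_\CC(a)_+$. Domination gives $\phi(a)\precsim x$ for $\phi\in\CC$, and \eqref{P} follows.
\end{proof}

We call such a $\sigma$ a \emph{model} for $\CC$ in case $(c)$, and a \emph{non-degenerate model} in case $(c')$. An ideal map $\Psi$ extends to an ideal map $\Psi^\dagger$ on $\A^\dagger$ by setting $\Psi^\dagger(\I)=\B$ when $\I\not\subset\A$. We can now prove the positive half of Theorem \ref{t:main}.

\begin{theorem}\label{t:abs}
Let $\CC$ be a countably generated, residually nuclear operator cone, and let $\Psi=\Psi_\CC$. For an extension $\e$ the following are equivalent.
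\begin{itemize}
\item[$(i)$] $\e$ is $\CC$-absorbing.
\item[$(ii)$] $\e$ is $\CC$-purely large and absorbs the zero extension.
\item[$(iii)$] $\e$ is $\CC$-purely large, and $\lambda(\E)P\subset\B$ for some norm-full, properly infinite projection $P\in\multialg\B$.
\item[$(iv)$] $\e^\dagger$ is $\Psi^\dagger$-purely large.
\end{itemize}
If $\Psi(\A)=\B$, then a unital extension is unitally $\CC$-absorbing if and only if it is $\CC$-purely large.
\end{theorem}
\begin{proof}
The unital statement follows from Proposition \ref{p:unital}, and from Lemma \ref{l:model} applied to a non-degenerate model. Lemma \ref{l:model} also gives $(i)\Rightarrow(ii)$. For $(ii)\Rightarrow(iii)$, write $\e$ as a Cuntz sum of itself and zero, and let $P$ be the range projection of the second isometry.

$(iii)\Rightarrow(iv)$: We verify \eqref{P} for positive $x\in\E^\dagger$. If $\chi(x)=0$, this is \eqref{P} for $\e$. Suppose that $\chi(x)>0$. There is an isometry $S\in\multialg\B$ with $SS^\ast\le P$, and then $S^\ast\lambda^\dagger(x)S-\chi(x)1\in\B$. For $b\in\B_+$ and $w_n=Ss_nb^{1/2}$ we get $w_n^\ast xw_n\to\chi(x)b$. So $b\precsim x$.

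$(iv)\Rightarrow(i)$: Let $\sigma$ be weakly in $\CC$. By Proposition \ref{p:unital} it is enough to show that $\psi=b^\ast\sigma^\dagger(-)b$ lies in $\NC(\Psi^\dagger)$ for $b\in\B$. Only ideals $\I\subset\A$ impose a condition. If $(a_\nu)$ is an approximate unit for $\A$, then $\psi$ is the point-norm limit of the maps
\[
a\mapsto\psi(a_\nu aa_\nu)+\chi(a)\psi(1-a_\nu^2).
\]
The first term takes $\I$ into $\Psi(\I)$, and the map it induces on $\A^\dagger/\I$ factors through the nuclear map $\A/\I\to\B/\Psi(\I)$ induced by $\psi|_\A$. The second term vanishes on $\A$ and factors through $\mathbb C$.
\end{proof}

Gabe showed that for nuclear absorption the condition on the zero extension is redundant when $\A$ is non-unital \cite[Theorem 2.1]{Gabe-note}. We finish this section with the exact condition for a general cone. For the cone of nuclear maps it says precisely that $\A$ is non-unital.

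\begin{theorem}\label{t:zero}
Let $\CC$ be a countably generated, residually nuclear operator cone with $\Psi_\CC(\A)=\B$. Then every $\CC$-purely large extension is $\CC$-absorbing if and only if $\Psi_\CC(\I)=\B$ for every ideal $\I$ such that $\A/\I$ is unital.
\end{theorem}
\begin{proof}
Suppose that the condition on ideals holds, and let $\e$ be $\CC$-purely large. We verify Theorem \ref{t:abs}$(iv)$. Let $x\in\E^\dagger$ be positive with $\chi(x)>0$. Let $\I_x$ be the ideal in $\A^\dagger$ generated by $p^\dagger(x)$, and put $\I=\I_x\cap\A$. Then $\A/\I\cong\A^\dagger/\I_x$ is unital or zero, so $\Psi_\CC(\I)=\B$. Choose $k\in\E_+$ with $p(k)$ strictly positive in $\A$. The image of $x^{1/2}kx^{1/2}\in\E_+$ in $\A$ generates $\I$. Hence $b\precsim x^{1/2}kx^{1/2}\precsim x$ for all $b\in\B_+$, as required.

Conversely, suppose that $\A/\I$ is unital and $\J=\Psi_\CC(\I)\ne\B$. Let $\sigma$ be a non-degenerate model, so that $\e_\sigma$ is $\CC$-purely large. As $\sigma(\I)\B\subset\J$, we get an induced $\ast$-homomorphism $\A/\I\to\multialg{\B/\J}$. It is non-degenerate, and hence unital. If $\e_\sigma$ absorbed the zero extension, there would be an isometry $S\in\multialg\B$ with $\sigma(\A)S\subset\B$. The image of $S$ in $\multialg{\B/\J}$ would then lie in $\B/\J$. This is impossible, since $\B/\J$ is non-zero and stable.
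\end{proof}

\section{Counter examples for all other cones}

To see that residual nuclearity is necessary, we need to know that $\NC(\Psi)$ is large enough to remember $\Psi$. Gabe proved selection results of this kind for nuclear $\B$ using Michael's selection theorem \cite{Gabe-lifting}, \cite[Section 5]{Gabe-O2}. We instead carry out Michael's successive approximations \cite{Michael} directly in $\B$, which then can be arbitrary.

\begin{proposition}\label{p:selection}
Let $\A$ be separable, let $\B$ be any $C^\ast$-algebra, and let $\Psi$ be an ideal map. Then $\Psi_{\NC(\Psi)}=\Psi$. If each $\Psi(\I)$ has a full element, then $\Psi=\Psi_{\CC_0}$ for some countably generated operator cone $\CC_0\subset\NC(\Psi)$.
\end{proposition}
\begin{proof}
The map which sends a pure state of $\A$ to the kernel of its GNS representation is open \cite[Theorem 4.3.3]{Pedersen}. So a weak$^\ast$ open set $U$ of pure states has open image in $\operatorname{Prim}\A$, and thus determines an ideal $\A_U$. The map $U\mapsto\B_U:=\Psi(\A_U)$ takes unions to suprema.

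Let $(a_i)$ be dense in the unit ball of $\A$. Call $U$ \emph{$n$-small} if $|\omega(a_i)-\omega'(a_i)|<2^{-n}$ for all $\omega,\omega'\in U$ and $i\le n$. Every open set is the union of its $n$-small open subsets. Recall that $(\J_1+\J_2)_+=(\J_1)_++(\J_2)_+$ for ideals $\J_1,\J_2$. Hence any $b\in(\B_U)_+$ is approximated by finite sums of elements $b'\in(\B_{U'})_+$, with each $U'\subset U$ non-empty, open and $n$-small.

Fix $a\in\A_+$ and $t>0$. For $U=\{\omega:\omega(a)>t\}$ we have $\B_U=\Psi((a-t)_+)$. Let $b\in(\B_U)_+$ be non-zero, and let $\delta>0$. Starting from the single pair $(U,b)$ at level $0$, we construct finite families $(U_s,b_s)_{s\in S_n}$ with $b_s\in(\B_{U_s})_+$. To pass to level $n+1$, replace each $(U_s,b_s)$ by finitely many pairs $(U_{s'},b_{s'})$, where $U_{s'}\subset U_s$ is non-empty, open and $(n+1)$-small, and
\[
\Big\|b_s-\sum_{s'}b_{s'}\Big\|<\frac{\delta}{2^{n+1}|S_n|}.
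\]
The sums $c_n=\sum_{s\in S_n}b_s$ converge to some $c$ with $\|c-b\|\le\delta$, and $\|c_n\|\le\|b\|+\delta$.

Pick $\omega_s\in U_s$, and define $\phi_n=\sum_{s\in S_n}\omega_s(-)b_s$. Since $\|\sum\mu_sb_s\|\le\max|\mu_s|\cdot\|\sum b_s\|$ for scalars $\mu_s$, we have
\[
\|\phi_n(a_i)-\phi_{n+1}(a_i)\|\le2^{-n-1}\delta+2^{-n}(\|b\|+\delta)\qquad(i\le n).
\]
So the bounded sequence $(\phi_n)$ converges point-norm to a c.p.~map $\phi$. As $\phi_n(a)\ge tc_n$, we get $\phi(a)\ge tc$.

We check that $\phi\in\NC(\Psi)$. Let $\I$ be an ideal, and let $q\colon\B\to\B/\Psi(\I)$ be the quotient map. If no state in $U_s$ vanishes on $\I$, then $\A_{U_s}\subset\I$ and $q(b_s)=0$. For every other $s$, pick $\omega_s'\in U_s$ which vanishes on $\I$. By $n$-smallness, the maps $\sum\omega'_s(-)q(b_s)$, summed over these $s\in S_n$, converge point-norm to $q\circ\phi$. Each of them factors as $\A\to\A/\I\to\mathbb C^m\to\B/\Psi(\I)$ by c.p.~maps. So $\phi(\I)\subset\Psi(\I)$, and the induced map is nuclear.

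Thus $c\in\Psi_{\NC(\Psi)}(a)$. Letting $\delta\to0$ and then $t\to0$ gives $\Psi(a)\subset\Psi_{\NC(\Psi)}(a)$. The reverse inclusion is clear, and both maps preserve suprema, so they agree.

For the last statement, let $(d_i)$ be dense in $\A_+$, and let $D$ be the set of all $(d_i-r)_+$ with $r>0$ rational. Every ideal $\I$ is generated by $\I\cap D$. For each $a\in D$, a full element of $\Psi(a)$ lies in the ideal generated by $\phi(a)$ for countably many $\phi\in\NC(\Psi)$. Let $\CC_0$ be generated by all of these maps.
\end{proof}

\begin{theorem}\label{t:counter}
Let $\CC$ be a countably generated operator cone. Then $\NC(\Psi_\CC)\subset\CC$. If the inclusion is proper, then there is a trivial $\CC$-extension which is $\CC$-purely large and absorbs the zero extension, but is not $\CC$-absorbing. If in addition $\A$ is unital and $\Psi_\CC(\A)=\B$, then there is also a unital, $\CC$-purely large, trivial $\CC$-extension which is not unitally $\CC$-absorbing.
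\end{theorem}
\begin{proof}
Let $\Psi=\Psi_\CC$, and let $\CC_0$ be as in Proposition \ref{p:selection}. Then $\CC_0$ is residually nuclear. Let $\sigma$ and $\sigma_0$ be models for $\CC$ and $\CC_0$. Both $\e_\sigma$ and $\e_{\sigma_0}$ are $\Psi$-purely large and absorb the zero extension. By Theorem \ref{t:abs} applied to $\CC_0$, the extension $\e_\sigma$ absorbs $\e_{\sigma_0}$. Lemma \ref{l:model} then shows that $\e_\sigma$ dominates every map in $\CC_0$, and hence that $\CC_0\subset\CC$. We may add any given element of $\NC(\Psi)$ to the generators of $\CC_0$, so $\NC(\Psi)\subset\CC$.

In particular $\e_{\sigma_0}$ is a trivial $\CC$-extension. If it is $\CC$-absorbing, then it absorbs $\e_\sigma$, and the same argument gives $\CC\subset\CC_0\subset\NC(\Psi)$. In the unital case, apply this last argument to non-degenerate models, which are then unital.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
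Theorem \ref{t:abs} gives $(i)\Rightarrow(ii)$ and $(i)\Rightarrow(iv)$, and $(ii)\Rightarrow(iii)$ is clear. Theorem \ref{t:counter} gives $(iii)\Rightarrow(i)$ and $(iv)\Rightarrow(i)$.
\end{proof}

Applying Theorem \ref{t:counter} to the cone $\CC_0$ of Proposition \ref{p:selection}, we can also list the cones for which the purely large problem has a positive answer.

\begin{corollary}\label{c:cones}
The assignment $\Psi\mapsto\NC(\Psi)$ is a bijection from the ideal maps all of whose values have full elements onto the countably generated, residually nuclear operator cones. Its inverse is $\CC\mapsto\Psi_\CC$.
\end{corollary}

\section{What this means for classification}

Recall that an action of a topological space $\X$ on $\A$ is an order preserving map $\U\mapsto\A(\U)$ from open sets to ideals. It is \emph{lower semicontinuous} if it preserves all infima, and \emph{upper semicontinuous} if it preserves all suprema, including the empty ones. In the former case each ideal $\I$ has a smallest open set $\U_\I$ with $\I\subset\A(\U_\I)$. We write $\U_a$ when $\I$ is generated by $a$. A c.p.~map is \emph{residually $\X$-nuclear} if it takes $\A(\U)$ into $\B(\U)$ and induces a nuclear map $\A/\A(\U)\to\B/\B(\U)$ for every $\U$. The next corollary removes the finiteness of $\X$ from the theorem of Gabe and Ruiz.

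\begin{corollary}\label{c:X}
Let $\X$ be any topological space, acting lower semicontinuously on $\A$ and upper semicontinuously on $\B$. Suppose that each $\B(\U)$ has a full element, as is the case if $\B$ is separable. Let $\CC$ be the cone of residually $\X$-nuclear maps. Then an extension is $\CC$-absorbing if and only if it absorbs the zero extension and, for every $x\in\E$, the algebra $\overline{x^\ast\B(\U_{p(x)})x}$ contains a $\sigma$-unital, stable $C^\ast$-subalgebra which is full in $\B(\U_{p(x)})$.
\end{corollary}
\begin{proof}
We have $\U_\I\subset\U$ if and only if $\I\subset\A(\U)$. So $\I\mapsto\U_\I$ preserves suprema, and $\Psi(\I)=\B(\U_\I)$ is an ideal map. The inclusions $\I\subset\A(\U_\I)$ and $\Psi(\A(\U))\subset\B(\U)$ show that $\CC=\NC(\Psi)$. Now apply Corollary \ref{c:cones} and Theorem \ref{t:abs}.
\end{proof}

\begin{remark}
Suppose that $\B$ is purely infinite in the sense of \cite{KR-pi}. For $x\in\E_+$ and strictly positive $h\in\B$, every positive element of the ideal generated by $x^{1/2}hx^{1/2}$ is Cuntz below $x$. So \eqref{P} just says that $\Psi(p(x))$ is contained in the ideal generated by $x\B$, for all $x\in\E_+$.
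\end{remark}

More generally, pure largeness reduces to a condition on ideals in the presence of the \emph{corona factorisation property}, i.e.~when norm-full multiplier projections are properly infinite. This goes back to Kucerovsky and Ng \cite{KN} in the full case, and to \cite{GR} for finite spaces. For an ideal $\J$ in $\B$, let $\multialg{\B,\J}=\{m\in\multialg\B:m\B\subset\J\}$.

\begin{definition}
An extension is \emph{$\Psi$-full} if, for all $a\in\A_+$ and $\epsilon>0$, the ideal in $\corona\B$ generated by $\tau(a)$ contains $\pi(\multialg{\B,\Psi((a-\epsilon)_+)})$. It is \emph{unitisably $\Psi$-full} if its unitisation is $\Psi^\dagger$-full.
\end{definition}

For the cone of nuclear maps, these are the usual notion of fullness and the notion in \cite[Definition 2.5]{Gabe-note}.

\begin{proposition}\label{p:cfp}
Suppose that $\B$ is separable and that each $\Psi(\I)$ has the corona factorisation property. Then every $\Psi$-full extension is $\Psi$-purely large.
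\end{proposition}
\begin{proof}
Let $x\in\E_+$, $a=p(x)$ and $\epsilon>0$. Let $h$ be strictly positive in $\J=\Psi((a-\epsilon)_+)$. Every positive element of $\J$ is Cuntz below $h$, and the ideals $\J$ have dense union in $\Psi(a)$ as $\epsilon\to0$. So \eqref{P} follows if we show that $h\precsim x$.

Let $g_n(t)=\min(nt,1)$ and $m=\sum s_ng_n(h)s_n^\ast\in\multialg{\B,\J}$. By fullness there are $c_1,\dots,c_N\in\multialg\B$ with $\|\pi(m)-\sum\pi(c_i)^\ast\tau(a)\pi(c_i)\|<\frac12$. If $x'$ is any positive lift of $a$, then
\[
\Big\|g_n(h)-\sum_is_n^\ast c_i^\ast\lambda(x')c_is_n\Big\|<\tfrac12
\]
for all large $n$. Hence $(h-\frac1{2n})_+\precsim x'\otimes1_N$ for these $n$, and so $h\precsim x'\otimes1_N$.

Let $\delta>0$ and $h_n=(h-\delta/n)_+$. Lemma \ref{l:orth} gives pairwise orthogonal, positive $z_n\in\overline{x\J x}$ with $h_n\precsim z_n\otimes1_N$. By \cite[Theorem 5.11]{OPR}, the corona factorisation property of $\J$ implies the following: if $(h_n)$ is a Cuntz increasing sequence generating $\J$ as an ideal, and $h_n\precsim z_n\otimes1_N$ with $z_n\in\J_+$, then $(h_1-\delta)_+\precsim z_1\oplus\dots\oplus z_k$ for some $k$. Thus $(h-2\delta)_+\precsim z_1+\dots+z_k\precsim x$. As $\delta$ was arbitrary, $h\precsim x$.
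\end{proof}

This yields the following extension of \cite[Theorem 2.6]{Gabe-note}. The assumption on ideals holds, for instance, if $\B$ has finite nuclear dimension \cite{Robert}.

\begin{theorem}\label{t:cfp}
Let $\B$ be separable, and let $\CC$ be a residually nuclear operator cone with $\Psi=\Psi_\CC$. Suppose that $\B$ and each $\Psi(\I)$ have the corona factorisation property. Then an extension is $\CC$-absorbing if and only if it is unitisably $\Psi$-full.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition \ref{p:cfp} applied to $\e^\dagger$, together with Theorem \ref{t:abs}.

Suppose that $\e$ is $\CC$-absorbing, and let $\sigma$ be a model with isometries $t_n$ as in Lemma \ref{l:model}. Since $\e$ absorbs $\e_\sigma$, the ideal generated by $\tau^\dagger(a)$ contains $\pi(\sigma^\dagger(a))$ for each $a\in\A^\dagger$. Let $a\in\A^\dagger$ be positive, let $\epsilon>0$, and put $\J=\Psi^\dagger((a-\epsilon)_+)$. A positive $m\in\multialg{\B,\J}$ is a strictly convergent sum of elements $b_n=m^{1/2}f_n^2m^{1/2}\in\J_+$, where $f_n\in\B_+$ and $\sum f_n^2=1$ strictly.

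By Theorem \ref{t:abs}, $\e_\sigma^\dagger$ satisfies \eqref{P} for $\Psi^\dagger$. So there are $y_n\in\overline{(\sigma^\dagger(a)-\epsilon)_+\B}$ with $\|y_n^\ast y_n-b_n\|<2^{-n}$. The sum $Y=\sum t_ny_n$ converges strictly, and $Y^\ast Y-m\in\B$. With $g(t)=\min(t/\epsilon,1)$ we have $g(\sigma^\dagger(a))Y=Y$, since $t_n$ commutes with $\sigma^\dagger(a)$. Thus $\pi(m)=\pi(Y^\ast g(\sigma^\dagger(a))Y)$ lies in the ideal generated by $\pi(\sigma^\dagger(a))$.
\end{proof}

Call two extensions \emph{$\CC$-equivalent} if they become strongly unitarily equivalent after adding a trivial $\CC$-extension to each. For the cone of residually $\X$-nuclear maps, this is the relation which underlies the extension picture of $KK^1_{\mathrm{r\text{-}nuc}}(\X;\A,\B)$, cf.~\cite{GR}.

\begin{corollary}
Under the assumptions of Theorem \ref{t:cfp}, each $\CC$-equivalence class contains a unitisably $\Psi$-full extension, and this is unique up to strong unitary equivalence. If moreover $\A$ is stable and $\Psi(\A)=\B$, then any two $\CC$-equivalent, $\Psi$-full extensions are strongly unitarily equivalent, and so have isomorphic extension algebras.
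\end{corollary}
\begin{proof}
If $\sigma$ is a model, then $\e\oplus\e_\sigma$ is $\CC$-purely large and absorbs the zero extension. So it is $\CC$-absorbing. Two $\CC$-absorbing extensions which are $\CC$-equivalent are clearly strongly unitarily equivalent. The first statement therefore follows from Theorem \ref{t:cfp}. A stable $C^\ast$-algebra has no non-zero unital quotients, so in the second statement the extensions are $\CC$-absorbing by Proposition \ref{p:cfp} and Theorem \ref{t:zero}.
\end{proof}

\end{document}
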